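# Shape changing collisions in the nonlocal Manakov system: two solitons cannot amplify, three realize every gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which changes of intensity occur in globally smooth soliton collisions of the $M$-component nonlocal Manakov system. When the nonlocal constraint is imposed, a two-soliton collision preserves the power of each soliton, so Type-II collisions and their variant are impossible. A third, standing soliton removes every restriction. For $M\ge2$, the gain of each of the two moving solitons in each mode can be prescribed arbitrarily, while all intensity profiles are reproduced and the standing soliton keeps its power. For every odd number of solitons we realize all total gains of the moving solitons and an open dense set of modal gains. We also show that a soliton can be amplified if and only if there are at least two modes and at least three solitons.

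## 1 Introduction

The reverse space nonlinear Schrödinger equation of Ablowitz and Musslimani [1] has the integrable vector form [2]

$$
iq_{l,t}(x,t)+q_{l,xx}(x,t)+2\sum_{p=1}^{M}q_p(x,t)\,\overline{q_p(-x,t)}\;q_l(x,t)=0,\qquad l=1,\dots,M. \tag{1}
$$

Its self-induced potential is complex and $\mathcal{PT}$-symmetric, and the power $\int|q|^2dx$ is not conserved. It is therefore natural to ask whether collisions can amplify solitons.

Two kinds of energy sharing are familiar from local equations. In the Manakov system a soliton gains in one mode what it loses in the other, and its partner does the reverse [3,4]. This is the Type-I collision. In the mixed coupled NLS system one soliton can gain in both modes while the other loses in both [5]. This is the Type-II collision.

Stalin, Senthilvelan and Lakshmanan [6,7] reported both types for Eq. (1). They also found a variant of Type-II, in which one soliton loses in both modes and the other gains in only one. They treat $q(x,t)$ and $\overline{q(-x,t)}$ as independent fields. Gürses and Pekcan [8] pointed out in the scalar case that further constraints are then needed. For Eq. (1) these force the velocities to occur in opposite pairs (compare [9]), which is not the case in the three collision examples of [7].

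Solitons of coupled nonlocal equations were also constructed in [10,11]. The closest work is that of Rao, He, Kanna and Mihalache [12], who obtained multisoliton solutions for $M$ components and exhibited shape changing collisions like those of the Manakov system. To our knowledge, the set of attainable gains has not been determined.

We show that two solitons admit only elastic and Type-I collisions, and we find their gains exactly (Theorem 1). Our main result is that, with three solitons, every positive $2\times M$ matrix is the gain matrix of the moving pair in some smooth collision (Theorem 2). For two modes this gives all sixteen patterns of enhancement and suppression, with arbitrary magnitudes. They include the three patterns of [7] and the amplification of both solitons in both modes. Theorem 2 also treats larger soliton numbers.

Section 2 contains the $N$-soliton solution and its asymptotic analysis. Section 3 classifies the collisions, and Section 4 concludes. An algebraic problem needed in Section 3 is solved in Appendix A.

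## 2 Asymptotic analysis of the $N$-soliton solution

Determinant solutions, dressing factors and their asymptotic analysis are standard tools [3,12–14], and mirror pairs of solitons also appear in half-line problems [15]. We derive the version we need, in which the parameters are the data of the incoming solitons.

### 2.1 The solution

Let $q$ be a column vector and $r$ a row vector. Equation (1) is the reduction $r(x,t)=q(-x,t)^\dagger$ of

$$
iq_t+q_{xx}+2(rq)q=0,\qquad -ir_t+r_{xx}+2(rq)r=0. \tag{2}
$$

Take $k_j=\eta_j+i\xi_j$ with $\eta_j>0$ and $\xi_1>\dots>\xi_N$. Put $\theta_j=k_jx+ik_j^2t$, $\Lambda=\operatorname{diag}(k_j)$, $\Omega_{jm}=1/(k_j+\bar k_m)$ and

$$
\pi_j(\mathcal I)=\prod_{m\in\mathcal I}\frac{k_j-k_m}{k_j+\bar k_m},\qquad \pi_j^-=\pi_j(\{m<j\}),\qquad \pi_j^+=\pi_j(\{m>j\}). \tag{3}
$$

Choose an $M\times N$ matrix $A$ with columns $A_j$ and an $N\times M$ matrix $B$ with rows $B_j$, such that $B_jA_j=2\eta_j$. Choose complex numbers $\delta_j$ with $\phi_j=\operatorname{Im}\delta_j\in(-\pi/2,\pi/2)$.

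Write $BA=X+Y$, where $X$ is upper triangular with diagonal $\Lambda$ and $Y$ is lower triangular with diagonal $\bar\Lambda$. There are unique upper and lower triangular matrices $U$ and $L$ with unit diagonals such that

$$
UX=\Lambda U,\qquad YL=L\bar\Lambda. \tag{4}
$$

Set $C=UL$, $\alpha=AL$ and $\beta=UB$, so that $\Lambda C+C\bar\Lambda=\beta\alpha$. Define a column $f$, a row $h$ and a matrix $H$ by

$$
f_j=\frac{\sqrt{2\eta_j}}{\pi_j^-}e^{\theta_j+\delta_j},\qquad h_j=\frac{\sqrt{2\eta_j}}{\overline{\pi_j^-}}e^{\bar\theta_j+\delta_j},\qquad H_{jm}=f_j\Omega_{jm}h_m. \tag{5}
$$

The $N$-soliton solution of (2) is

$$
q=\alpha K^{-1}f,\qquad r=hK^{-1}\beta,\qquad K=C+H. \tag{6}
$$

To check this, note that $K_x=fh$, $iK_t+K_{xx}=2fh_x$ and $\Lambda K+K\bar\Lambda=fh+\beta\alpha$. Let $\psi=K^{-1}f$. Applying $i\partial_t+\partial_x^2$ to $K\psi=f$ gives $i\psi_t+\psi_{xx}+2(h\psi)_x\psi=0$, and

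$$
(h\psi)_x=hK^{-1}(\Lambda K+K\bar\Lambda-fh)K^{-1}f=rq.
$$

The equation for $r$ follows in the same way.

This parametrization covers the usual determinant solution with arbitrary $\alpha,\beta$, whenever the trailing principal minors of $C$ are nonzero. Indeed, rescaling the rows and columns of $K$ makes these minors equal to one and puts $f,h$ in the form (5). Then $C=UL$, and one takes $A=\alpha L^{-1}$, $B=U^{-1}\beta$.

In [6,7] the wave number $k'$ of $r$ may differ from $\bar k$. Such a single wave is singular unless $\operatorname{Re}k'=\operatorname{Re}k$, and its height is then proportional to $e^{-\operatorname{Im}(kk')t}$. Bounded solitons therefore require $k'=\bar k$.

We will use a recursive form of (4). Fix $j$ and let $v_m=\sum_{p=j}^mA_pL_{pj}$, so that $v_j=A_j$ and $v_N=\alpha_j$. For $m>j$,

$$
L_{mj}=\frac{B_mv_{m-1}}{\bar k_j-\bar k_m},\qquad v_m=G_m(\bar k_j)v_{m-1},\qquad G_m(z)=I+\frac{A_mB_m}{z-\bar k_m}. \tag{7}
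$$

Interchanging $A_m$ and $B_m^\dagger$ for all $m$ gives the same formulas for $U^\dagger$ and $\beta_j^\dagger$.

### 2.2 Asymptotic forms

Suppose the leading principal minors of $C$ are nonzero. Consider the region where $x/2t$ is at least as close to $\xi_j$ as to any other $\xi_m$. There, for $m\ne j$,

$$
|\operatorname{Re}\theta_m|\ge c_0\,(|t|+|x-2\xi_jt|),\qquad c_0>0.
$$

Let $\mathcal I$ and $\mathcal R$ be the sets of $m\ne j$ with $\operatorname{Re}\theta_m\to+\infty$ and $-\infty$, respectively. As $t\to-\infty$ we have $\mathcal I=\{m<j\}$ and $\mathcal R=\{m>j\}$. As $t\to+\infty$ the two sets are interchanged.

Divide the rows and columns of $K$ in $\mathcal I$ by $f_m$ and $h_m$, and drop the small exponentials. Eliminating the indices in $\mathcal I$ and $\mathcal R$ gives

$$
q\simeq\big(\alpha_j-\alpha_{\mathcal R}C_{\mathcal{RR}}^{-1}C_{\mathcal Rj}\big)\,
\frac{\pi_j(\mathcal I)f_j}{C_{jj}-C_{j\mathcal R}C_{\mathcal{RR}}^{-1}C_{\mathcal Rj}+|\pi_j(\mathcal I)|^2f_jh_j/2\eta_j}, \tag{8}
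$$

and similarly for $r$. Here we used the Cauchy identities

$$
1-\Omega_{j\mathcal I}\Omega_{\mathcal{II}}^{-1}\mathbf 1=\pi_j(\mathcal I),\qquad
\Omega_{jj}-\Omega_{j\mathcal I}\Omega_{\mathcal{II}}^{-1}\Omega_{\mathcal Ij}=|\pi_j(\mathcal I)|^2/2\eta_j.
$$

Thus the soliton $S_j$ has, as $t\to\pm\infty$, the form

$$
q\simeq A_j^\pm\sqrt{\tfrac{\eta_j}{2}}\;e^{i\operatorname{Im}\theta_j}\operatorname{sech}\big(\eta_j(x-2\xi_jt)+\delta_j^\pm\big). \tag{9}
$$

For $r$, replace $A_j^\pm e^{i\operatorname{Im}\theta_j}$ by $B_j^\pm e^{-i\operatorname{Im}\theta_j}$.

**(i) Before collision.** The factorization $C=UL$ gives $A_j^-=A_j$, $B_j^-=B_j$ and $\delta_j^-=\delta_j$.

**(ii) After collision.** With $\mathcal R=\{m<j\}$ and $\gamma_j=\arg(\pi_j^+/\pi_j^-)$,

$$
\begin{aligned}
D_j&=C_{jj}-C_{j\mathcal R}C_{\mathcal{RR}}^{-1}C_{\mathcal Rj},\\
A_j^+&=e^{i\gamma_j}D_j^{-1/2}\big(\alpha_j-\alpha_{\mathcal R}C_{\mathcal{RR}}^{-1}C_{\mathcal Rj}\big),\\
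B_j^+&=e^{-i\gamma_j}D_j^{-1/2}\big(\beta_j-C_{j\mathcal R}C_{\mathcal{RR}}^{-1}\beta_{\mathcal R}\big),\\
\delta_j^+&=\delta_j+\log|\pi_j^+/\pi_j^-|-\tfrac12\log D_j .
\end{aligned} \tag{10}
$$

Write $\phi_j^\pm=\operatorname{Im}\delta_j^\pm$. The outgoing soliton is nonsingular when $\cos\phi_j^+\ne0$. We then choose the branch of $\log D_j$ so that $|\phi_j^+|<\pi/2$.

To estimate the error, also divide row and column $j$ by $f_j$ and $h_j$ when $\operatorname{Re}\theta_j>0$. By Cramer's rule, $q$ is then a quotient of polynomials in bounded exponentials. The limiting denominator is bounded away from zero when $\cos\phi_j^\pm\ne0$. The error in (9) is therefore $O(e^{-c_0(|t|+|x-2\xi_jt|)})$, and $q$ approaches the sum of its $N$ solitons in $L^2\cap L^\infty$.

### 2.3 Nonlocal constraint and regularity

Let $j^*=N+1-j$.

**Lemma 1.** *The solution (6) satisfies $r(x,t)=q(-x,t)^\dagger$ if and only if*

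$$
k_{j^*}=\bar k_j,\qquad B_j=A_{j^*}^\dagger,\qquad \delta_{j^*}=-\bar\delta_j. \tag{11}
$$

*Nonsingular outgoing solitons then obey the same relations.*

*Proof.* Necessity and the last statement follow by comparing the asymptotic forms of $r(x,t)$ and $q(-x,t)^\dagger$.

For sufficiency, let $J$ be the permutation matrix of $j\mapsto j^*$ and put $Z^\sharp=JZ^\dagger J$. This operation reverses products and preserves upper and lower triangularity. By (11) it fixes $\Lambda$, $X$ and $Y$. By (4), $UU^\sharp$ commutes with $\Lambda$ and has unit diagonal, so $U^\sharp=U^{-1}$. Likewise $L^\sharp=L^{-1}$. Hence

$$
C^\sharp=C^{-1},\qquad J\alpha^\dagger=C^{-1}\beta.
$$

Let $\rho_j=2\eta_j/(\pi_j^-\pi_j^+)$. Cauchy's inversion formula reads $(\Omega^{-1})_{jm}=\bar\rho_j\rho_m/(\bar k_j+k_m)$, with $\mathbf 1^T\Omega^{-1}=\rho^T$. Since $\overline{\pi_{j^*}^-}=\pi_j^+$, we have $\overline{f_{j^*}(-x)}=\rho_j/f_j$ and $\overline{h_{j^*}(-x)}=\bar\rho_j/h_j$. Therefore $H(-x)^\sharp=H^{-1}$ and $f(-x)^\dagger J=hH^{-1}$. It follows that

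$$
q(-x)^\dagger=hH^{-1}(C^{-1}+H^{-1})^{-1}C^{-1}\beta=h(C+H)^{-1}\beta=r.\qquad\square
$$

We call (6) a *regular collision* if (11) holds, $\det K\neq0$ for all real $x,t$, the leading principal minors of $C$ are nonzero, and all outgoing solitons are nonsingular. Such a solution of (1) is smooth. It is bounded by Section 2.2, since for bounded $t$ it decays as $x\to\pm\infty$.

The usual positivity argument gives a sufficient condition for $\det K\ne0$. Let $\Phi=\operatorname{diag}(\phi_j)$. The matrix $e^{-i\Phi}He^{-i\Phi}$ is congruent to the positive definite matrix $\Omega$. Hence $K$ is invertible everywhere if

$$
e^{-i\Phi}Ce^{-i\Phi}\ \text{ has positive definite Hermitian part.} \tag{12}
$$

### 2.4 Intensity redistribution and phase shifts

By (10), the centre of $S_j$ is displaced by $\eta_j^{-1}\log\big(|D_j|^{1/2}|\pi_j^-/\pi_j^+|\big)$. Differences of these numbers give the changes in the relative separation distances.

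Since $|\operatorname{sech}(s+i\phi)|^2=2/(\cosh2s+\cos2\phi)$, the power of $S_j$ in mode $l$ is

$$
E_{jl}^\pm=|(A_j^\pm)_l|^2\,\frac{2\phi_j^\pm}{\sin2\phi_j^\pm}.
$$

Let $E_j^\pm=\sum_lE_{jl}^\pm$. The *modal gain* and the *total gain* of $S_j$ are

$$
g_{jl}=E_{jl}^+/E_{jl}^-,\qquad g_j=E_j^+/E_j^-. \tag{13}
$$

Whenever we speak of $g_{jl}$, it is understood that $E_{jl}^->0$.

A regular collision is *profile preserving* if $|\phi_j^+|=|\phi_j^-|$ for all $j$. Each outgoing intensity is then an exact translate of the incoming one, multiplied by $g_{jl}=|(A_j^+)_l/(A_j^-)_l|^2$. The modulus of the quasi-intensity $q_lr_l$ used in [7] is multiplied by $(g_{jl}\,g_{j^*l})^{1/2}$.

For odd $N$ the middle soliton is at rest, and (11) gives $|A_j^\pm|^2=2\eta_j$ for it. Its total gain in a profile preserving collision is therefore one.

## 3 Classification of shape changing collisions

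### 3.1 Collisions without amplification

**Theorem 1.** *If $M=1$ or $N\le2$, every regular collision is profile preserving and has $g_j=1$ for all $j$.*

*For $M=N=2$, a positive gain matrix occurs if and only if either all its entries equal one or, after a possible interchange of the modes,*

$$
g_{11},g_{22}>1>g_{12},g_{21},\qquad \frac1{g_{11}-1}+\frac1{1-g_{12}}=\frac1{g_{22}-1}+\frac1{1-g_{21}}. \tag{14}
$$

*Proof.* The case $N=1$ is trivial. For $M=1$ we have $C_{jm}=\beta_j\Omega_{jm}\alpha_m$. The prefactor in (8) is $\alpha_j\overline{\pi_j(\mathcal R)}$, and the Schur complement of $C$ is $\alpha_j\beta_j|\pi_j(\mathcal R)|^2/2\eta_j$. Thus $|A_j^\pm|^2=2\eta_j|\alpha_j/\beta_j|$ and $D_j>0$.

For $N=2$ put $a=|A_1|^2/2\xi_1$ and $b=|A_2|^2/2\xi_1$. Equations (7), (10) and (11) give

$$
C=\begin{pmatrix}1+ab&-ib\\ ia&1\end{pmatrix},\qquad
A_1^+=e^{i\gamma_1}\frac{A_1+iaA_2}{\sqrt{1+ab}},\qquad
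A_2^+=e^{i\gamma_1}\frac{A_2+ibA_1}{\sqrt{1+ab}}. \tag{15}
$$

Both $D_j$ are positive, so the $\phi_j$ do not change. Let $u=A_1/|A_1|$, $w=A_2/|A_2|$ and $\tan\omega=\sqrt{ab}$. Up to a phase,

$$
A_1^+/|A_1|=u\cos\omega+iw\sin\omega,\qquad A_2^+/|A_2|=w\cos\omega+iu\sin\omega .
$$

These are unit vectors because $w^\dagger u$ is real, so $g_1=g_2=1$. Moreover, $|u_l|^2+|w_l|^2$ is conserved in each mode.

For $M=2$, let $P=|u_1|^2$ and $Q=|w_1|^2$ change to $P+\Delta$ and $Q-\Delta$. If $\Delta=0$, all gains equal one. If $\Delta>0$, then (14) holds with both sides equal to $1/\Delta$. The case $\Delta<0$ follows by interchanging the modes.

Conversely, a positive matrix satisfying (14) determines $P,Q\in(0,1)$ and $0<\Delta<\min(Q,1-P)$. We must solve

$$
P+\Delta=P\cos^2\omega+Q\sin^2\omega+2y\sin\omega\cos\omega,\qquad y=\operatorname{Re}(i\bar u_1w_1).
$$

Every $y>0$ with $y^2<\min(PQ,(1-P)(1-Q))$ is compatible with $w^\dagger u>0$. As $y$ approaches this bound, the maximum of the right side over $0<\omega<\pi/2$ tends to $\min(P+Q,1)$. At $\omega=0$ the right side is $P$, so a solution exists. Choosing $a=b$ and $\phi_j=0$ makes $C$ positive definite, and (12) holds. $\square$

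Type-II collisions and their variant thus cannot occur for two solitons. If one uses the modulus of the quasi-intensity, the two solitons change identically in each mode, so none of the three patterns of [7] occurs.

### 3.2 Collisions with prescribed gains

**Theorem 2.** *Let $M\ge2$. In each case below, the prescribed gains are attained exactly by a regular, profile preserving $N$-soliton collision of Eq. (1).*

*(a) $N=3$, with arbitrary positive modal gains $g_{1l},g_{3l}$, $l=1,\dots,M$.*

*(b) $N=2n+1\ge5$, with arbitrary positive modal gains of the $2n$ moving solitons, provided that*

$$
g_{j1}\,g_{j^*1}\ne g_{j2}\,g_{j^*2},\qquad j=1,\dots,n. \tag{16}
$$

*(c) $N\ge3$ odd, with arbitrary positive total gains of all moving solitons.*

*(d) $N\ge4$ even, with arbitrary positive total gains of all solitons except the slowest pair.*

*All $|\phi_j^\pm|$ can be made arbitrarily small, so the intensity profiles can be arbitrarily close to $\operatorname{sech}^2$.*

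By Section 2.4, part (c) describes all total gains of profile preserving collisions with odd $N$.

The idea for odd $N$ is as follows. A narrow standing soliton with polarization $e$ acts on a much broader soliton as the reflection $I-2ee^\dagger$. This replaces the positive numbers $a,b$ in (15) by values of an indefinite form.

#### 3.2.1 The reduced problem

Let $N=2n+1$. The unknowns are a unit vector $e\in\mathbb C^M$, vectors $u_j,w_j\in\mathbb C^M$ and real numbers $a_j,b_j$, for $1\le j\le n$. They range over the open set

$$
\operatorname{Re}w_j^\dagger u_j>0,\qquad |a_j-b_j|<2 .
$$

In particular $\chi_j=\sqrt{1+a_jb_j}>0$. Define involutions $R_j$ and Hermitian matrices $\Sigma_j$ by

$$
R_j=I-\frac{2u_jw_j^\dagger}{w_j^\dagger u_j},\qquad \Sigma_n=I-2ee^\dagger,\qquad \Sigma_{j-1}=R_j^\dagger\Sigma_jR_j. \tag{17}
$$

The equations are

$$
\operatorname{Im}w_j^\dagger u_j=0, \tag{18a}
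$$

$$
u_j^\dagger\Sigma_ju_j=0,\qquad w_j^\dagger\Sigma_j^{-1}w_j=0, \tag{18b}
$$

$$
\frac{|(\Sigma_ju_j+ia_jw_j)_l|^2}{\chi_j^2\,|(u_j)_l|^2}=g_{jl},\qquad
\frac{|(\Sigma_j^{-1}w_j+ib_ju_j)_l|^2}{\chi_j^2\,|(w_j)_l|^2}=g_{j^*l}. \tag{18c}
$$

In case (c), replace the components in (18c) by whole vectors and the right sides by $g_j,g_{j^*}$. We call a solution *transverse* if the real Jacobian of (18) has full row rank there.

**Lemma 2.** *In cases (a), (b) and (c), system (18) has a transverse solution.*

The proof is in Appendix A.

#### 3.2.2 Proof of Theorem 2 for odd $N$

*Step 1: scaling.* Let the unknowns range over a small compact neighbourhood of a transverse solution, within the manifold (18a). All estimates below are uniform there. For small $\varepsilon>0$ and $1\le j\le N$, put

$$
\varepsilon_j=\varepsilon^{|n+1-j|},\qquad \xi_j=(n+1-j)\,\varepsilon^{2n+2}.
$$

Take $\eta_{n+1}=1$, $A_{n+1}=\sqrt2\,e$ and, for $j\le n$,

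$$
A_j=\varepsilon_ju_j,\qquad A_{j^*}=\varepsilon_jw_j,\qquad \eta_j=\eta_{j^*}=\tfrac12\varepsilon_j^2\,w_j^\dagger u_j. \tag{19}
$$

Define $B$ by (11). If $m\ne j,j^*$, then $|k_j-k_m|$ is comparable to $\max(\varepsilon_j,\varepsilon_m)^2$. So $G_m(\bar k_j)$ is bounded, and it tends to $I$ when $\varepsilon_m<\varepsilon_j$.

For $j\le n$ let $\mathcal G_j(z)=G_{j^*-1}(z)\cdots G_{j+1}(z)$. Let $\tilde{\mathcal G}_j$ be the same product with $A_m$ and $B_m^\dagger$ interchanged. Every factor of $\mathcal G_j(\bar k_j)$ has $\varepsilon_m\gg\varepsilon_j$ and tends to $I-2A_mB_m/(B_mA_m)$. By (17),

$$
\mathcal G_j(\bar k_j)\to\Sigma_j,\qquad \tilde{\mathcal G}_j(\bar k_j)\to\Sigma_j^{-1}.
$$

*Step 2: the small denominators.* The remaining denominator in (7) is $\bar k_j-\bar k_{j^*}=-2i\xi_j$. Put $\varphi_j(z)=u_j^\dagger\mathcal G_j(z)u_j$ and $\tilde\varphi_j(z)=w_j^\dagger\tilde{\mathcal G}_j(z)w_j$. Then

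$$
L_{j^*j}=\frac{i\varepsilon_j^2}{2\xi_j}\varphi_j(\bar k_j),\qquad
\overline{U_{jj^*}}=\frac{i\varepsilon_j^2}{2\xi_j}\tilde\varphi_j(\bar k_j).
$$

We impose the equations

$$
\operatorname{Re}\varphi_j(\bar k_j)=2\xi_ja_j/\varepsilon_j^2,\qquad
\operatorname{Re}\tilde\varphi_j(\bar k_j)=2\xi_jb_j/\varepsilon_j^2, \tag{20}
$$

which tend to (18b) as $\varepsilon\to0$. Under (20),

$$
L_{j^*j}=ia_j-\frac{\varepsilon_j^2}{2\xi_j}\operatorname{Im}\varphi_j(\bar k_j),\qquad
\overline{U_{jj^*}}=ib_j-\frac{\varepsilon_j^2}{2\xi_j}\operatorname{Im}\tilde\varphi_j(\bar k_j). \tag{21}
$$

Since $G_m(\bar z)^\dagger=G_{m^*}(z)$, the function $\varphi_j$ is real for real $z$. It is analytic and uniformly bounded for $|z|\le\eta_{j+1}/2$, and $|k_j|=O(\varepsilon^2\eta_{j+1})$. Cauchy's estimate for its derivative gives $\operatorname{Im}\varphi_j(\bar k_j)=O(\xi_j/\varepsilon_{j+1}^2)$. The same holds for $\tilde\varphi_j$. Hence the right sides of (21) are $ia_j+O(\varepsilon^2)$ and $ib_j+O(\varepsilon^2)$, whether or not (20) holds.

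On the whole neighbourhood, define these entries of $L$ and $U$ by (21). Define all other entries by the first formula in (7) and its analogue, keeping $v_m=v_{m-1}+A_mL_{mj}$. The resulting matrices are continuous in the unknowns. They agree with the true matrices (4) wherever (20) holds.

*Step 3: the limit.* The recursion now gives $v_m=O(\varepsilon_j)$. For $m>j$ with $m\ne j^*$, it follows that

$$
L_{mj},\ U_{jm}=O\!\left(\frac{\varepsilon_j\varepsilon_m}{\max(\varepsilon_j,\varepsilon_m)^2}\right)=O(\varepsilon).
$$

For $j\le n$ it also gives

$$
\alpha_j/\varepsilon_j\to\Sigma_ju_j+ia_jw_j,\qquad
\beta_j^\dagger/\varepsilon_j\to\Sigma_j^{-1}w_j+ib_ju_j. \tag{22}
$$

Thus $C$ tends to the direct sum of the central entry $1$ and the blocks

$$
\begin{pmatrix}1+a_jb_j&-ib_j\\ ia_j&1\end{pmatrix}\quad\text{on the indices }\{j,j^*\}. \tag{23}
$$

Consequently $D_j\to\chi_j^2$, $D_{n+1}\to1$ and $D_{j^*}\to\chi_j^{-2}$. For $j\le n$, the terms containing $\alpha_{\mathcal R}$ and $\beta_{\mathcal R}$ in (10) are $o(\varepsilon_j)$. So the ratios

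$$
|(A_j^+)_l/(A_j)_l|^2,\qquad |(B_j^+)_l/(B_j)_l|^2 \tag{24}
$$

converge uniformly to the left sides of (18c). In case (c) the same holds for the ratios of squared norms.

*Step 4: exact solution.* Write (20), together with the requirement that (24) take the prescribed values, as $F_\varepsilon=0$. The continuous maps $F_\varepsilon$ converge uniformly to the map $F_0$ that defines (18b,c).

By transversality, $F_0$ has a continuous right inverse $s$ on a small closed ball about zero. For small $\varepsilon$, the map $y\mapsto y-F_\varepsilon(s(y))$ sends this ball into itself. Brouwer's theorem gives a fixed point, and hence an exact zero of $F_\varepsilon$.

*Step 5: regularity and profiles.* At this zero choose

$$
\delta_j=\delta_{j^*}=\tfrac i4\arg D_j,\qquad j\le n+1 .
$$

These numbers tend to zero and satisfy (11), so $q$ solves (1). All outgoing solitons are nonsingular, because every $D_j$ has a positive limit. By (10) and Lemma 1, $\phi_j^+=-\phi_j^-$ and $A_{j^*}^+=(B_j^+)^\dagger$ for all $j$. The profiles are therefore preserved, and the ratios (24) are the gains of $S_j$ and $S_{j^*}$.

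Finally, the Hermitian part of (23) has a diagonal entry $1$ and determinant $1-(a_j-b_j)^2/4>0$. So (12) holds for small $\varepsilon$, and the collision is regular. $\square$

#### 3.2.3 Proof of Theorem 2 for even $N$

Let $N=2n$ and use only the first two modes. For the slowest pair take

$$
k_n=\tfrac12+i,\qquad A_n=(\lambda,0)^T,\qquad A_{n+1}=\big(\lambda^{-1},\sqrt{\lambda^2-\lambda^{-2}}\big)^T,\qquad \lambda>1.
$$

Its matrix (15) has $a=b$ and is positive definite. For $j<n$ take $\xi_j=n+1-j$, $A_j=\varepsilon u_j$, $A_{j^*}=\varepsilon w_j$ and $2\eta_j=\varepsilon^2w_j^\dagger u_j>0$. The remaining data follow from (11).

No denominator in (7) is now small. As $\varepsilon\to0$, the matrix $C$ tends to the direct sum of an identity matrix and the central block (15). For $j<n$, the ratios $|A_j^+|^2/|A_j|^2$ and $|B_j^+|^2/|B_j|^2$ tend locally uniformly to

$$
|Z_ju_j|^2/|u_j|^2,\qquad |\tilde Z_jw_j|^2/|w_j|^2 .
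$$

Here $Z_j=G_{n+1}(z)G_n(z)$ at $z=-i\xi_j$, and $\tilde Z_j$ is obtained by interchanging $A_n$ and $A_{n+1}$. Both matrices have determinant of modulus one and trace

$$
\frac{\lambda^4}{(z-k_n)(z-\bar k_n)}+O(1),\qquad\lambda\to\infty .
$$

Their singular values therefore tend to $0$ and $\infty$.

Fix $\lambda$ so that each prescribed gain lies strictly between the corresponding squared singular values. The gain is then a regular value of its quotient, attained on a circle of directions. Choose $u_j,w_j$ on these circles, not orthogonal, and adjust a phase so that $w_j^\dagger u_j>0$. The fixed point argument of Step 4 makes the gains exact. The choice of $\delta_j$ in Step 5, now for $j\le n$, gives a regular, profile preserving collision. $\square$

### 3.3 Role of the complex phases

For three solitons the change in $\phi_j$ can be arbitrarily small, but amplification is impossible without it.

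To see this, write $k_1=\eta+i\xi$ and $A_2=\sqrt{2\eta_2}\,e$. Put $\kappa=2\eta_2/|k_1-\eta_2|^2$ and $\nu=\kappa(k_1-\eta_2)$. Then $G=G_2(\bar k_1)=I+\nu ee^\dagger$ satisfies $G^\dagger G=I+2\eta\kappa\,ee^\dagger$. Let $\lambda_j=A_j^\dagger GA_j$ and $W=A_3^\dagger ee^\dagger A_1$. By (7),

$$
\alpha_1=GA_1+\frac{i\lambda_1}{2\xi}A_3,\qquad \beta_1^\dagger=GA_3+\frac{i\lambda_3}{2\xi}A_1 .
$$

Using $A_3^\dagger A_1=2\eta$ and $D_1=\beta_1\alpha_1/2\eta$, we find

$$
D_1=1+\kappa W+\frac{\lambda_1\bar\lambda_3}{4\xi^2},\qquad
|\alpha_1|^2=|A_1|^2+\frac{\operatorname{Im}(\bar\lambda_1\nu W)}{\xi}+\frac{|\lambda_1|^2|A_3|^2}{4\xi^2}.
$$

Since $\operatorname{Im}(\bar\lambda_j\nu)=\kappa\xi|A_j|^2$, these combine to $\kappa\xi|\alpha_1|^2=\operatorname{Im}(\bar\lambda_1\nu D_1)$. With $\vartheta_j=\arg(\bar\lambda_j\nu)\in(0,\pi)$, and by symmetry for $S_3$, we obtain the exact formulas

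$$
\frac{|A_1^+|^2}{|A_1^-|^2}=\frac{\sin(\vartheta_1+\arg D_1)}{\sin\vartheta_1},\qquad
\frac{|A_3^+|^2}{|A_3^-|^2}=\frac{\sin(\vartheta_3-\arg D_1)}{\sin\vartheta_3}. \tag{25}
$$

If $\phi_1^+=\phi_1^-$, then $D_1>0$ and $g_1=g_3=1$. The reversal $\phi_j^+=-\phi_j^-$ used in Step 5 is thus necessary for profile preserving amplification with three solitons.

## 4 Conclusion

A regular collision of the nonlocal Manakov system can change the power of a soliton if and only if $M\ge2$ and $N\ge3$. In that case the gain can be any positive number.

For odd $N$, all $2^{M(N-1)}$ patterns of enhancement and suppression of the moving solitons occur, because condition (16) is open and dense. In particular, all moving solitons can be amplified in all modes at once, with no radiation and no loss from the standing soliton. The three patterns of [7] are realized by solutions of Eq. (1) itself: with three solitons for the intensity, and by $S_1,S_2$ in a five-soliton collision for the modulus of the quasi-intensity.

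Two cases remain open: whether (16) can be dropped for $N\ge5$, and whether the gains of the slowest pair can also be prescribed for even $N$. Our constructions use solitons of very different widths, and we make no claim about their stability.

## Appendix A. Solution of the reduced problem

We prove Lemma 2. The three equations (18a,b) with index $j$ involve only $e$ and the pairs $m\ge j$. At a solution, the variations $\delta u_j=\Sigma_ju_j$, $\delta w_j=\Sigma_j^{-1}w_j$ and $\delta w_j=iw_j$ give them a triangular Jacobian with nonzero diagonal. So (18a,b) define a manifold. A solution is transverse exactly when the gain map (18c), restricted to this manifold, is a submersion.

### A.1 One pair in two modes

For $z\in\mathbb C^2$ write $z^\perp=(-z_2,z_1)^T$. Let $u\in\mathbb R^2$ and $z=cu+du^\perp$, with $c\in\mathbb C$ and $d\in\mathbb R$. For real $a,b$ with $\chi^2=1+ab>0$, consider

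$$
\Psi(u,c,d,a,b)=\left(\frac{|(u^\perp+az)_l|^2}{\chi^2u_l^2},\ \frac{|(\bar z^\perp+bu)_l|^2}{\chi^2|z_l|^2}\right)_{l=1,2}. \tag{A1}
$$

This map is smooth wherever its denominators are nonzero, including at $c=0$.

If $c\ne0$, put $\zeta=c/|c|$ and $w=\bar\zeta z$. Define $\Sigma$ by $\Sigma u=i\bar\zeta u^\perp$ and $\Sigma u^\perp=-i\zeta u$. This is a Hermitian involution of trace zero, so $\Sigma=I-2ee^\dagger$ for a unit vector $e$. Moreover,

$$
w^\dagger u=|c||u|^2>0,\qquad \Sigma w=i\bar z^\perp,\qquad u^\dagger\Sigma u=w^\dagger\Sigma w=0.
$$

Thus (18a,b) hold, and the gains (18c) equal $\Psi$. For $c>0$, $\Sigma$ is the fixed matrix

$$
\sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
$$

We now give a smooth right inverse of $\Psi$ on all of $(0,\infty)^4$. Write the target as $(\tau_l^2,\tau_l'^2)_{l=1,2}$ with $\tau_l,\tau_l'>0$, and set

$$
p_1=1+\tau_1\tau_1',\qquad p_2=1+\tau_2\tau_2',\qquad s_1=\tau_1+\tau_2',\qquad s_2=\tau_2+\tau_1',
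$$

$$
u=\begin{pmatrix}\sqrt{p_2s_2}\\ \sqrt{p_1s_1}\end{pmatrix},\quad
z=\begin{pmatrix}\sqrt{p_2s_1}\\ -\sqrt{p_1s_2}\end{pmatrix},\quad
a=\frac{1-\tau_1\tau_2}{\sqrt{p_1p_2}},\quad
b=\frac{\tau_1'\tau_2'-1}{\sqrt{p_1p_2}}. \tag{A2}
$$

Substitution gives $\chi^2=s_1s_2/(p_1p_2)>0$ and

$$
u^\perp+az=\chi\begin{pmatrix}-\tau_1u_1\\ \tau_2u_2\end{pmatrix},\qquad
z^\perp+bu=\chi\begin{pmatrix}\tau_1'z_1\\ -\tau_2'z_2\end{pmatrix},\qquad
c|u|^2=\sqrt{s_1s_2}\,(p_2-p_1). \tag{A3}
$$

So $\Psi$ takes the target value, and it is a submersion there even with $c$ restricted to be real.

The scaling $(z,a,b)\mapsto(\lambda z,a/\lambda,\lambda b)$, with real $\lambda\ne0$, leaves $\Psi$ unchanged. We use it to arrange $|a-b|<2$:

- If $ab>0$, make $a=b$.
- If $-1<ab<0$, make $a=-b$.
- If $ab=0$, make both numbers small.

The sign of $\lambda$ remains free.

For case (a), the implicit function theorem lets us give $c$ a small nonzero imaginary part while keeping the value and the rank of $\Psi$. This is a transverse solution for $M=2$.

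### A.2 Several pairs

Let $M=2$ and suppose (18a,b) hold. The vectors $u_j$ and $\Sigma_j^{-1}w_j$ are null for the form $\Sigma_j$ and have nonzero product under it, so they form a basis. The matrix $R_j$ reverses the first and fixes the second. Hence

$$
\Sigma_{j-1}=-\Sigma_j .
$$

Choose $e$ with $\Sigma_n=\sigma$, so that every $\Sigma_j$ is $\pm\sigma$. The gains are unchanged under $(\Sigma_j,a_j,b_j)\mapsto-(\Sigma_j,a_j,b_j)$. Each pair can therefore be treated separately by Section A.1, provided $c>0$.

In case (b), condition (16) says $p_1\ne p_2$ for every pair. By (A3), $c\ne0$, and the sign of $\lambda$ makes $c>0$. This settles (b) for $M=2$.

In case (c), the total gains of a pair with real $c$ are

$$
\frac{a^2c^2+(1+ad)^2}{1+ab},\qquad \frac{c^2+(b-d)^2}{(1+ab)(c^2+d^2)}.
$$

Formula (A2) with $\tau_1=\tau_2$ and $\tau_1'=\tau_2'$ gives a smooth right inverse of this map with $c=0$. The implicit function theorem moves it to small $c>0$. Setting all further components to zero settles (c) for every $M\ge2$.

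### A.3 Further modes

It remains to treat (a) and (b) for $M>2$. Start from the transverse two-mode solution, whose data we continue to denote by $e,u_j,w_j,\Sigma_j,R_j$. For each further mode, append the components $\varsigma$, $\varsigma\mu_j$ and $\varsigma\nu_j$ to $e$, $u_j$ and $w_j$, and renormalize $e$. Here $\varsigma$ is a small real parameter.

After cancelling $\varsigma^2$ in the new quotients (18c), all equations are smooth at $\varsigma=0$. There the old equations are unchanged, and different new modes do not couple. It suffices to consider one of them.

To first order in $\varsigma$, the enlarged matrix $\Sigma_j$ is

$$
\begin{pmatrix}\Sigma_j&\varsigma\ell_j\\ \varsigma\ell_j^\dagger&1\end{pmatrix},
$$

where (17) and (18a,b) give

$$
\ell_n=-2e,\qquad \ell_{j-1}=R_j^\dagger\ell_j-\frac{2}{w_j^\dagger u_j}\big(\bar\mu_jw_j+\bar\nu_j\Sigma_ju_j\big). \tag{A4}
$$

At $\varsigma=0$ the new gain equations are equivalent to

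$$
(\chi_jT-1)\mu_j-ia_j\nu_j=\ell_j^\dagger u_j,\qquad
-ib_j\mu_j+(\chi_jT'-1)\nu_j=-\ell_j^\dagger\Sigma_j^{-1}w_j, \tag{A5}
$$

with $|T|^2=g_{jl}$, $|T'|^2=g_{j^*l}$ and $\mu_j\nu_j\ne0$. We solve them for $j=n,n-1,\dots,1$, keeping both right sides nonzero at each stage. This holds for $j=n$, because a null vector $v$ of $\Sigma_n$ satisfies $2|e^\dagger v|^2=|v|^2$.

If both right sides are nonzero, Cramer's rule expresses $\mu_j$ and $\nu_j$ as rational functions of $(T,T')$, neither identically zero. Where they are finite and nonzero, (A5) can be solved back for $(T,T')$. So $(T,T')\mapsto(\mu_j,\nu_j)$ is locally biholomorphic there.

Since $w_j$ and $\Sigma_ju_j$ form a basis, (A4) shows that the two right sides at stage $j-1$ are nonconstant affine functions of $(\mu_j,\nu_j)$. They too are therefore nonzero rational functions of $(T,T')$.

A nonzero polynomial in $(T,T')$ cannot vanish on the whole torus $|T|^2=g_{jl}$, $|T'|^2=g_{j^*l}$. We may thus choose a point of the torus where the determinant of (A5), $\mu_j$, $\nu_j$ and the next two right sides are all nonzero. This completes the induction.

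At $\varsigma=0$ the full Jacobian is block triangular. Its two-mode block is onto by transversality, and so is each block $(\mu_j,\nu_j)\mapsto(|T|^2,|T'|^2)$. The implicit function theorem gives a transverse solution for small $\varsigma\ne0$, with all components of $u_j$ and $w_j$ nonzero. This proves Lemma 2. $\square$
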